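\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\AKh}{\operatorname{AKh}}
\newcommand{\Khred}{\widetilde{\operatorname{Kh}}}
\newcommand{\Hred}{\widetilde{H}}
\newcommand{\close}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The braid index of twist families via Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the braid index grows linearly in every non-coherent twist family of knots. This is the Weak Stable Braid Index Conjecture of Baker and Motegi. We obtain the exact rate that they predict whenever the twisting disk minimizes the Thurston norm.
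\end{abstract}

\maketitle

\section{Introduction}

Twisting is one of the simplest ways to produce an infinite family of knots. Fix a knot $K$ in $S^3$ and an unknot $c$ in its complement. Let $K_n$ be the result of inserting $n$ right-handed full twists in the strands of $K$ that pass through $c$; equivalently, perform $-\frac1n$-surgery on $c$. The \emph{wrapping number} $\eta$ of the twist family $\{K_n\}$ is the least number of points in which $K$ meets a disk bounded by $c$. The \emph{winding number} is $\omega=|\operatorname{lk}(K,c)|$. The family is \emph{coherent} if $\eta=\omega$.

In a coherent family the braid index $b(K_n)$ is bounded. Otherwise some strands run against the others, and each twist appears to cost new braid strands. Baker and Motegi \cite{BM} prove that
\begin{equation}\label{eqn:upper}
\limsup_{n\to\infty}\frac{b(K_n)}{n}\le\frac{\eta-\omega}{2}.
\end{equation}
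Their Stable Braid Index Conjecture asserts that $b(K_n)/n$ converges to this bound (compare Nutt \cite{Nutt}). Their Weak Stable Braid Index Conjecture asserts that $\liminf b(K_n)/n>0$ in every non-coherent family.

To state our result, set
\[\theta=\min_S\big\{2g(S)+|S\cap K|\big\},\]
where $S$ ranges over the Seifert surfaces for $c$ that are transverse to $K$. Thus $\theta\le\eta$, and equality means that the punctured twisting disk minimizes the Thurston norm. (The meridional norm of \cite{BM} is $\theta-1$.) In a non-coherent family $\theta\ge\omega+2$.

\begin{theorem}\label{thm:main}
For every twist family there is a constant $C$ such that
\[b(K_n)\ge\tfrac12(\theta-\omega)|n|-C\]
for all $n$. Consequently:
\begin{enumerate}
\item If the family is not coherent then $b(K_n)\ge|n|-C$, so the Weak Stable Braid Index Conjecture holds.
\item If $\theta=\eta$, and in particular if $\eta=\omega+2$, then $b(K_n)/|n|$ converges to $\frac12(\eta-\omega)$, so the Stable Braid Index Conjecture holds for the family.
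\end{enumerate}
\end{theorem}

We do not prove the Stable Braid Index Conjecture for all families with $\theta<\eta$. Remark \ref{rmk:full} describes what is missing.

The closest earlier result is due to Baker and Motegi, who treat $\eta=2$ and $\omega=0$ under an additional hypothesis \cite{BM}. They apply the Morton--Franks--Williams inequality \cite{FW,Morton}, and their hypothesis excludes certain cancellations in the HOMFLY polynomial. Cancellation is a real obstacle to polynomial methods here: Ren has recently shown that the Kauffman bracket of a knot in a solid torus need not detect its wrapping number \cite{Ren}.

Our approach is taken from Watson's proof that hyperbolic twist knots have no finite fillings \cite{Watson}. There, the obstruction is a homological width, and it grows with the number of full twists in a branch set. The width is found without computing the homology. Iterated mapping cones confine the possible generators, and a Lee-type spectral sequence forces a few of them to survive. We apply this method to an arbitrary twist family, using a width that bounds the braid index.

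\subsection{The proof of Theorem \ref{thm:main}}
Let $\Hred(K)$ be the reduced HOMFLY homology of $K$ over $\bQ$ \cite{KR2,Ras15}. Let $A$ be the grading corresponding to the variable $a$ of the HOMFLY polynomial. The relevant width is
\[w_A(K)=\tfrac12(A_{\max}-A_{\min})+1,\]
where the extrema are taken over the support of $\Hred(K)$. The homological form of the Morton--Franks--Williams inequality is the following.

\begin{theorem}[{see \cite{DGR,Wu08}}]\label{thm:mfw}
For every knot, $w_A(K)\le b(K)$.
\end{theorem}

Regard $K$ as a knot in the solid torus complementary to $c$. Let $\kappa$ be the largest annular grading in which its annular Khovanov homology over $\bQ$ is non-zero. Most of the paper is spent proving:

\begin{theorem}\label{thm:width}
There is a constant $C$ such that $w_A(K_n)\ge\frac12(\kappa-\omega)n-C$ for all $n\ge0$.
\end{theorem}

By work of Xie and Zhang, $\kappa\ge\theta$ (see Proposition \ref{prp:kappa}). Theorems \ref{thm:mfw} and \ref{thm:width} therefore give the inequality of Theorem \ref{thm:main} for $n\ge0$. The case $n<0$ follows by taking the mirror image of $K\cup c$, which changes none of $\eta$, $\omega$, $\theta$. Parts (1) and (2) then follow from $\omega+2\le\theta\le\eta$ in the non-coherent case, together with (\ref{eqn:upper}).

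Theorem \ref{thm:width} requires generators at the two ends of $\Hred(K_n)$. The one with large $A$ comes from a Lee-type spectral sequence. The one with small $A$ is found in two steps. First we locate a single generator in the Khovanov homology of $K_n$ (Proposition \ref{prp:survivor}). This generator lifts to $\Hred(K_n)$, but its two gradings do not determine the three gradings of the lift. We then confine $\Hred(K_n)$ to one side of a diagonal that is independent of $n$ (Proposition \ref{prp:diagonal}), which supplies the missing inequality.

Section \ref{sec:twist} fixes diagrams. The two steps are carried out in Sections \ref{sec:Kh} and \ref{sec:width}. Coefficients are rational throughout, and $O(1)$ denotes a quantity bounded independently of $n$.

\section{Twist families}\label{sec:twist}

Identify the exterior $V$ of $c$ with $\bA\times[0,1]$, where $\bA$ is a planar annulus. Then $K$ has a diagram $D\subset\bA$ that is the closure of a tangle $T$ on $\eta$ strands. Orient $K$ and conjugate $T$ by a braid so that the first $u$ strands point up and the remaining $d$ strands point down, where
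\[u+d=\eta,\qquad u-d=\omega.\]
Write $\Delta_{u,d}$ for the right-handed full twist with this orientation. Then $K_n$ is the closure $\close{T\Delta_{u,d}^n}$. The writhe of $\Delta_{u,d}$ is
\begin{equation}\label{eqn:writhe}
u(u-1)+d(d-1)-2ud=\omega^2-\eta,
\end{equation}
and this does not depend on the order of the up and down strands.

The annular Khovanov homology $\AKh(K)$ is defined in \cite{APS}; we follow \cite{GLW}. Each essential circle in a resolution of $D$ contributes a two-dimensional space with annular gradings $\pm1$, and each trivial circle contributes annular grading zero.

\begin{proposition}\label{prp:kappa}
We have $\omega\le\theta\le\kappa\le\eta$, and these four integers have the same parity. If $\theta=\omega$ then the family is coherent.
\end{proposition}

\begin{proof}
Any Seifert surface $S$ for $c$ has $|S\cap K|\ge\omega$ and $|S\cap K|\equiv\omega \pmod 2$. If $\theta=\omega$, a minimizing surface is a disk that meets $K$ in $\omega$ points. The number of essential circles in a resolution of $D$ is at most $\eta$ and has the parity of $\eta$, so the same holds for $\kappa$.

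Xie and Zhang prove that the largest annular grading supporting the annular instanton homology of $K\subset V$ is exactly $\theta$ \cite{XZ}. Xie constructs a spectral sequence, respecting the annular grading, from the annular Khovanov homology of the mirror of $K$ with complex coefficients to this instanton homology \cite{Xie}. Mirroring does not change $\kappa$. Hence $\theta\le\kappa$.
\end{proof}

We write $\epsilon\in\{0,1\}$ for the common parity. We will also need to compare $K_n$ with a torus knot.

\begin{lemma}\label{lem:cobordism}
There is an integer $g$ such that, for every $n\ge0$, the knot $K_n$ is related to the torus knot $T_{\omega,\omega n+1}$ by a cobordism of genus $g$. (For $\omega\le1$ this torus knot is trivial.)
\end{lemma}

\begin{proof}
The knot $K$ is homologous in $V$ to the $(\omega,1)$-curve. So the two cobound a connected oriented surface in $V\times[0,1]$. Apply the $n$-fold twist of $V$ to this surface.
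\end{proof}

\section{Khovanov homology}\label{sec:Kh}

\subsection{Grading conventions}
Khovanov homology $\Kh(L)$ has homological grading $h$ and quantum grading $q$ \cite{Kh}; its reduced version is $\Khred(L)$. For a diagram with $n_\pm$ positive and negative crossings, the cube of resolutions is shifted by $-n_-$ in $h$ and by $n_+-2n_-$ in $q$. We follow the diagonals $q-h$, as in \cite{Ng}. Notice that the shift in $q-h$ is the writhe.

Consider the torus link $T_{k,kn}$, the closure of $n\ge1$ full twists on $k$ strands, with $k\equiv\epsilon\pmod 2$. Orient its strands alternately up and down. Then $n_-=2n\lfloor k^2/4\rfloor$, and by (\ref{eqn:writhe}) the writhe is $(\epsilon-k)n$. Set
\[i_k=-2n\lfloor k^2/4\rfloor .\]
The homology of $T_{k,kn}$ vanishes for $h<i_k$. The only resolution in degree $i_k$ consists of the $k$ parallel circles. Labelling each of them by $x$ gives a cycle, because every edge leaving this resolution is a merge. We obtain a non-zero class $z_k\in\Kh(T_{k,kn})$ with
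\begin{equation}\label{eqn:z}
h=i_k,\qquad q-h=(\epsilon-k)n-k,
\end{equation}
and no class with $h=i_k$ has smaller quantum grading. Note also that
\begin{equation}\label{eqn:gap}
i_k\ge i_{k+2}+2n.
\end{equation}
This is all that we need to know about torus links.

\subsection{The annular complex}
Let $\sA$ be the idempotent completion of Bar-Natan's category of dotted cobordisms in $\bA\times[0,1]$ over $\bQ$ \cite{BN}. Its objects are built from $q$-shifted closed $1$-manifolds in $\bA$. Its morphisms are taken modulo isotopy and the usual local relations: a sphere is $0$, a dotted sphere is $1$, two dots on a component give $0$, and necks may be cut. The cube of resolutions of $D$ is a complex $[\![D]\!]$ over $\sA$. It lies in degrees $0,\ldots,m$, where $m$ is the number of crossings of $D$. Annular Khovanov homology is computed, up to a shift in $h$ and $q$, by applying a linear functor to $[\![D]\!]$. This functor sends a dot on an essential circle to zero.

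We recall the structure of $\sA$ from \cite{GLW,HRW,Russell}. Write $O_k$ for $k$ parallel essential circles. After trivial circles are removed by delooping, every $1$-manifold is a sum of shifted copies of the $O_k$. Cutting necks shows that the morphisms between the $O_k$ are spanned by dotted Temperley--Lieb diagrams times $S^1$. A torus evaluates to $2$, and the Temperley--Lieb category with this loop value is semisimple over $\bQ$. Hence there are objects $S_k$, the images of the Jones--Wenzl idempotents, with the following properties.
\begin{itemize}
\item The object $O_k$ is the direct sum of $S_k$ and copies of $S_j$ with $j<k$ and $j\equiv k\pmod 2$.
\item An undotted morphism $S_j\to S_k$ is zero if $j\ne k$, and is a scalar if $j=k$.
\end{itemize}
Every other homogeneous morphism is a combination of dotted diagrams, and strictly lowers $q$.

\begin{lemma}\label{lem:minimal}
The complex $[\![D]\!]$ is homotopy equivalent to a complex $M$ in degrees $0,\ldots,m$ whose terms are sums of shifted objects $S_k$, with $k\equiv\epsilon\pmod 2$, and whose differential has only dotted components. The largest $k$ that occurs in $M$ is $\kappa$.
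\end{lemma}

\begin{proof}
Decompose $[\![D]\!]$ into the $S_k$ and cancel all non-zero scalar components by Gaussian elimination. The annular functor kills the differential of the resulting complex $M$. Thus $\AKh(K)$ is the sum of its values on the terms of $M$. By the first property above, the largest annular grading in its value on $S_k$ is exactly $k$.
\end{proof}

\subsection{The iterated mapping cone}
Resolve the crossings of $T$ in $\close{T\Delta_{u,d}^n}$, leaving the twists alone. This expresses the Khovanov complex of $K_n$ as an iterated mapping cone of complexes of torus links, together with split unknots. We need to know that the cancellations of Lemma \ref{lem:minimal} also take place in this cone.

Let $\iota_n\colon\bA\to\bR^3$ be the unknotted embedding with $n$ right-handed full twists. Given a closed $1$-manifold $Y\subset\bA$, colour its complement in checkerboard fashion with the inner boundary of $\bA$ white. Orient $Y$ as the boundary of the black region. Orient cobordisms in $\bA\times[0,1]$ in the same way. In particular, $\iota_n(O_k)$ is $T_{k,kn}$ with the alternating orientation.

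\begin{proposition}\label{prp:functor}
There is a linear functor $\Phi$ from $\sA$ to bigraded vector spaces with $\Phi(Y)=\Kh(\iota_nY)$. There is a spectral sequence converging to $\Kh(K_n)$ whose first page, with its differential, is the complex $\Phi([\![D]\!])$, up to an overall shift. This shift changes $q-h$ by $(\omega^2-\epsilon)n+O(1)$.
\end{proposition}

Such cabling functors appear in \cite{GLW,HRW}. Since signs matter here, we give a proof. The signs are fixed by Sano's method \cite{Sano}.

\begin{proof}
We begin with the Frobenius algebra $\bQ[t][x]/(x^2-t)$. A movie of an oriented link cobordism induces a map on homology, and isotopic movies induce the same map up to sign \cite{BN}. Setting $t=1$ gives Lee homology, which has a basis $\{\mathfrak s_o\}$ indexed by orientations \cite{Lee}.

On a link with orientation $o$, let a dot act by $\pm x$, with the sign for which it fixes $\mathfrak s_o$. With this convention dots slide freely along links and cobordisms. The sign relating two isotopic movies is the same for all placements of dots.

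Let $\Sigma$ be a movie of a dotted oriented cobordism from $(L_0,o_0)$ to $(L_1,o_1)$. Insert the idempotent $\frac12(1+\text{dot})$ on every component of $\Sigma$. Let $\lambda(\Sigma)$ be the coefficient of $\mathfrak s_{o_1}$ in the image of $\mathfrak s_{o_0}$. The idempotents can be duplicated and slid to any level, so $\lambda$ is multiplicative under composition. It is non-zero for each elementary cobordism, by Rasmussen's computation in \cite{Ras10}. Multiply the map induced by $\Sigma$ by the sign of $\lambda(\Sigma)$. The resulting maps are isotopy invariant and compose correctly, and they have $\lambda>0$.

Each local relation can be isotoped to a standard planar movie. It therefore holds for the normalized maps up to the signs of its individual terms. Positivity of $\lambda$ determines these signs. For instance, if $\Sigma'$ is obtained from $\Sigma$ by cutting a neck, then
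\[\Sigma=\pm\Sigma'_{\bullet}\pm\Sigma'^{\,\bullet},\]
where the two terms carry a dot on opposite sides of the neck. So $\lambda(\Sigma)=(\pm1\pm1)\lambda(\Sigma')$, and both signs are positive. Similarly, a dotted sphere evaluates to $+1$. Now set $t=0$ and apply $\iota_n$. This defines $\Phi$, which extends to the idempotent completion.

Filter the complex of $\close{T\Delta_{u,d}^n}$ by the number of $1$-resolutions in $T$. For each resolution $D_v$ of $D$, the corresponding summand of the associated graded complex is the complex of a diagram of $\iota_n(D_v)$, up to a shift. With the checkerboard orientation the strands in the twist region alternate, so the writhe of this diagram is $(\epsilon-\eta)n$ for every $v$. With the orientation of $K_n$, the twist region has writhe $(\omega^2-\eta)n$. This gives the stated shift.

Finally, each edge map $f_e$ of the cube equals the value of $\Phi$ on the corresponding saddle, multiplied by the sign of $\lambda(f_e)$. The faces of the cube commute and $\lambda$ is multiplicative, so these signs form a $1$-cocycle on the cube. This cocycle is a coboundary. Rescaling the vertices by signs thus identifies the first page with $\Phi([\![D]\!])$.
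\end{proof}

\subsection{A surviving generator}

\begin{proposition}\label{prp:survivor}
Suppose that $\kappa\ge2$ and $2n>m$. Then $\Khred(K_n)$ contains a non-zero homogeneous class with
\[q-h=(\omega^2-\kappa)n+O(1).\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:minimal} and Proposition \ref{prp:functor}, the second page of the spectral sequence is the homology of $\Phi(M)$. Index its columns by the degree $r$ in $M$, and its rows by the homological grading $i$ on the values of $\Phi$. The differential on the $l^{\rm th}$ page takes position $(r,i)$ to $(r+l,i-l+1)$.

Since $\Phi(S_k)$ is a summand of $\Kh(T_{k,kn})$, it vanishes in the rows $i<i_k$. Hence $\Phi(M)$ vanishes below row $i_\kappa$. By (\ref{eqn:gap}), in the rows $i_\kappa\le i<i_\kappa+2n$ we have $\Phi(S_k)=0$ for $k<\kappa$, and so $\Phi(S_\kappa)=\Kh(T_{\kappa,\kappa n})$ there.

Let $r_0$ be the first column of $M$ containing a copy of $S_\kappa$, and consider the class $z_\kappa$ in that copy. The first differential takes $z_\kappa$ into row $i_\kappa$, where only copies of $S_\kappa$ contribute. Its components are dotted, so they lower the quantum grading in $\Kh(T_{\kappa,\kappa n})$. As $z_\kappa$ has the least quantum grading in its row, it is a cycle. All higher differentials take it below row $i_\kappa$, so they vanish on it as well.

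A differential that hits $z_\kappa$ must start at $(r_0-l,\,i_\kappa+l-1)$ for some $1\le l\le m<2n$. The complex $\Phi(M)$ is zero in these positions, by the choice of $r_0$. Therefore $z_\kappa$ survives to $\Kh(K_n)$.

The complex $M$ is independent of $n$. So by (\ref{eqn:z}) and Proposition \ref{prp:functor}, the surviving class has
\[q-h=(\epsilon-\kappa)n+(\omega^2-\epsilon)n+O(1).\]
The long exact sequence relating $\Kh$ to two copies of $\Khred$ gives a reduced class with the same $h$ and with $q$ changed by $\pm1$.
\end{proof}

\section{Homological width}\label{sec:width}

Write $(A,Q,h)$ for the gradings on the finite-dimensional space $\Hred(K)$. We normalize them so that the right-handed trefoil has generators in degrees
\[(2,-2,0),\qquad(2,2,2),\qquad(4,0,3).\]
For $N\ge2$, let $\Hred_N(L)$ be the reduced $\mathfrak{sl}_N$ homology of an oriented link with a marked point \cite{KR1,Ras15}. Its gradings $(h,q)$ are normalized so that $\Hred_2=\Khred$. We use the following results.

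\begin{theorem}\label{thm:tools}
Let $K$ be a knot.
\begin{enumerate}
\item {\rm(Rasmussen \cite{Ras15})} Regrade $\Hred(K)$ by $h$ and $q=NA+Q$. In each bidegree its dimension is at least that of $\Hred_N(K)$. Equality holds in all bidegrees when $N$ is sufficiently large.
\item {\rm(Oblomkov--Rozansky \cite{OR}; Gorsky--Hogancamp--Mellit \cite{GHM})} The space $\Hred(K)$ has the same dimension in degrees $(A,Q,h)$ and $(A,-Q,h-Q)$.
\item {\rm(Wu \cite{Wu09}; Lobb \cite{Lobb}; Lewark \cite{Lewark})} There is a rational number $s_N(K)$ such that $\Hred_N(K)$ is non-zero in bidegree $(0,(N-1)s_N(K))$. It changes by at most $2g$ under a cobordism of genus $g$, and it equals twice the genus on positive torus knots.
\end{enumerate}
\end{theorem}

\subsection{A diagonal bound for full twists}
The goal of this subsection is the following.

\begin{proposition}\label{prp:diagonal}
There is a constant $C$ such that, for all $n\ge0$, the homology $\Hred(K_n)$ is supported in the region $A-h\ge-C$.
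\end{proposition}

HOMFLY homology is defined from braid diagrams, whereas $\Delta_{u,d}$ has strands running in both directions. We therefore work with $\Hred_N$, keeping track of the dependence on $N$.

Let $D_+$, $D_-$, $D_0$ and $D_\Gamma$ be diagrams that agree except at one site. There they have a positive crossing, a negative crossing, the oriented resolution and a wide edge, respectively. The reduced $\mathfrak{sl}_N$ complexes are mapping cones
\begin{equation}\label{eqn:cones}
\begin{aligned}
C(D_+)&=\big(q^{N-1}C(D_0)\to q^{N}C(D_\Gamma)\big)&&\text{in degrees }0,1,\\
C(D_-)&=\big(q^{-N}C(D_\Gamma)\to q^{1-N}C(D_0)\big)&&\text{in degrees }-1,0.
\end{aligned}
\end{equation}

\begin{definition}
For a marked diagram $L$, possibly with wide edges, let $\mu(L)$ be the least value of $q-Nh$ on the homology of $C(L)$.
\end{definition}

The point of this choice is that the wide edge terms in (\ref{eqn:cones}) carry no shift in $q-Nh$.

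\begin{lemma}\label{lem:change}
We have $\mu(D_-)\ge\min\{\mu(D_+),\ \mu(D_0)-N\}$.
\end{lemma}

\begin{proof}
The second cone gives $\mu(D_-)\ge\min\{\mu(D_\Gamma),\mu(D_0)+1-N\}$. Now consider a class for $D_\Gamma$ in bidegree $(h,q)$ and the long exact sequence of the first cone. Either the class maps non-trivially to bidegree $(h+1,q+N)$ for $D_+$, or it comes from bidegree $(h,q+1)$ for $D_0$. Hence $\mu(D_\Gamma)\ge\min\{\mu(D_+),\mu(D_0)-1\}$.
\end{proof}

Call a link or tangle diagram \emph{upright} if it is in Morse position and, at each crossing, the two strands both point up or both point down. Any diagram can be made upright by rotating its crossings. For an upright diagram $L$, let $\operatorname{cr}(L)$ be the number of crossings. Let $\nu(L)$ be the number of negative crossings plus the number of local maxima. The next estimate is a variant of Wu's bound for closed braids \cite{Wu08}.

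\begin{lemma}\label{lem:upright}
An upright link diagram $L$ satisfies
\[\mu(L)\ge-N(\nu(L)+1)-\operatorname{cr}(L).\]
\end{lemma}

\begin{proof}
Let $L$ have $e$ local maxima, and let $\Gamma$ be a complete resolution of $L$, with its wide edges drawn vertically. The graded dimension of the unreduced space assigned to $\Gamma$ is the state sum of Murakami, Ohtsuki and Yamada \cite{MOY,KR1}. A state decomposes $\Gamma$ into simple closed curves, and its weight is a power of $q$. Each curve contributes at most $N-1$ to the absolute value of the exponent, and each wide edge contributes at most $1$. Each curve passes through a local maximum, and no two curves share one. So this space lies in quantum gradings at least $-(N-1)e-\operatorname{cr}(L)$. The reduced space is a quotient of it, shifted by $1-N$.

By (\ref{eqn:cones}), the position of $\Gamma$ in the cube lowers $q-Nh$ by at most $N-1$ for each negative crossing. Positive crossings do not lower it. Adding these contributions proves the lemma.
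\end{proof}

The full twist $\Delta_{u,d}$ has $2ud$ negative crossings, so Lemma \ref{lem:upright} alone is too weak. We remove these crossings using Lemma \ref{lem:change}. The error terms contain a turnback, and the remaining twists slide past it onto fewer strands. This use of turnbacks goes back to Sto\v{s}i\'c \cite{Stosic} and Rozansky \cite{Rozansky}.

\begin{lemma}\label{lem:twist}
For all $u\ge d\ge0$ there is a constant $C_{u,d}$ with the following property. Let $R$ be a marked upright tangle whose ends are oriented like those of $\Delta_{u,d}$. Then for all $n\ge0$ and $N\ge2$,
\[\mu\big(\close{R\Delta_{u,d}^n}\big)\ge-N\big(\nu(R)+C_{u,d}\big)-\operatorname{cr}(R)-C_{u,d}(n+1).\]
\end{lemma}

\begin{proof}
Write $\Delta_{u,d}=BG$. Here $B$ is the product of the full twists on the $u$ upward strands and on the $d$ downward strands. The braid $G$ winds the first block once around the second, and commutes with $B$. The braid $B$ is upright and has only positive crossings. So Lemma \ref{lem:upright} gives
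\begin{equation}\label{eqn:base}
\mu\big(\close{RB^n}\big)\ge-N\big(\nu(R)+u+d+1\big)-\operatorname{cr}(R)-n\operatorname{cr}(B).
\end{equation}
This proves the lemma when $d=0$. We proceed by induction on $d$.

The braid $G$ is a cable of the two-strand full twist, and all $2ud$ of its crossings are negative. Changing the last $ud$ of them makes $G$ trivial. Make these changes one at a time, in each copy of $G$ in turn, starting with the last copy. Repeated use of Lemma \ref{lem:change} gives
\begin{equation}\label{eqn:iterate}
\mu\big(\close{RB^nG^n}\big)\ge\min\Big\{\mu\big(\close{RB^n}\big),\ \min_{l,E}\mu\big(\close{RB^nG^lE}\big)-N\Big\}.
\end{equation}
Here $0\le l<n$, and $E$ is one of $ud$ fixed tangles, each obtained from $G$ by changing some crossings and giving one further crossing its oriented resolution. The loss of $N$ is not cumulative, since the term $\mu(D_+)$ in Lemma \ref{lem:change} carries no shift.

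The resolved crossing lies between an upward and a downward strand, so its oriented resolution is a turnback. Thus $E$ is isotopic to a product $E'E''$ in which $E'$ and $E''$ meet along $u+d-2$ strands. After inserting a braid and its inverse, we may assume that these strands are oriented like those of $\Delta_{u-1,d-1}$. Fix upright diagrams for $E'$ and $E''$.

We have $B^nG^l=B^{n-l}\Delta_{u,d}^l$, and $\Delta_{u,d}^lE'$ is isotopic to $E'\Delta_{u-1,d-1}^l$. Therefore
\[\close{RB^nG^lE}\simeq\close{R'\Delta_{u-1,d-1}^l},\qquad\text{where } R'=E''RB^{n-l}E'.\]
The tangle $R'$ is upright. Since $B$ has no negative crossings and no maxima, there is a constant $C'$, depending only on $u$ and $d$, with
\[\nu(R')\le\nu(R)+C',\qquad\operatorname{cr}(R')\le\operatorname{cr}(R)+C'(n+1).\]
The inductive hypothesis now bounds the second term of (\ref{eqn:iterate}) in the required form, and (\ref{eqn:base}) bounds the first.
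\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:diagonal}]
Apply Lemma \ref{lem:twist} to an upright diagram of $T$. This gives a constant $C$, independent of $n$ and $N$, with $\mu(K_n)\ge-CN-C(n+1)$. Fix $n$ and a degree $(A,Q,h)$ in the support of $\Hred(K_n)$. For all large $N$, Theorem \ref{thm:tools}(1) gives
\[N(A-h)+Q\ge-CN-C(n+1).\]
Divide by $N$ and let $N\to\infty$.
\end{proof}

\subsection{The two ends of the homology}

\begin{proof}[Proof of Theorem \ref{thm:width}]
If $\kappa=\omega$ there is nothing to prove. By Proposition \ref{prp:kappa} we may therefore assume $\kappa\ge\omega+2$. By enlarging the constant we may also assume $2n>m$.

We first bound $A_{\max}$. Lemma \ref{lem:cobordism} and Theorem \ref{thm:tools}(3) give $s_N(K_n)\ge\omega(\omega-1)n-2g$. So for every $N$ there is a degree in the support of $\Hred(K_n)$ with
\[NA+Q\ge(N-1)\big(\omega(\omega-1)n-2g\big).\]
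The support is finite, so letting $N\to\infty$ yields
\begin{equation}\label{eqn:max}
A_{\max}\ge(\omega^2-\omega)n-2g.
\end{equation}

Now take the class provided by Proposition \ref{prp:survivor}. By Theorem \ref{thm:tools}(1) with $N=2$, there is a degree $(A,Q,h)$ in the support of $\Hred(K_n)$ with
\[2A+Q-h=(\omega^2-\kappa)n+O(1).\]
By Theorem \ref{thm:tools}(2), the degree $(A,-Q,h-Q)$ also lies in the support. Applying Proposition \ref{prp:diagonal} to it gives $A+Q-h\ge-C$. Subtracting, we find
\begin{equation}\label{eqn:min}
A_{\min}\le A\le(\omega^2-\kappa)n+O(1).
\end{equation}
Together, (\ref{eqn:max}) and (\ref{eqn:min}) give $A_{\max}-A_{\min}\ge(\kappa-\omega)n-O(1)$.
\end{proof}

Theorem \ref{thm:main} now follows as explained in the introduction.

\begin{remark}\label{rmk:full}
What we have shown is that
\[\frac{\kappa-\omega}{2}\le\liminf_{n\to\infty}\frac{b(K_n)}{n}\le\limsup_{n\to\infty}\frac{b(K_n)}{n}\le\frac{\eta-\omega}{2}.\]
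So the Stable Braid Index Conjecture holds for every family with $\kappa=\eta$. This can happen when $\theta<\eta$: Martin gives examples in which annular Khovanov homology detects the wrapping number although the Thurston norm does not \cite{Martin}. The statement that $\kappa=\eta$ for all annular knots is the categorified wrapping conjecture, which to our knowledge is open.

A weaker statement would suffice. Let $\kappa_r$ be the largest annular grading for an $(r,1)$-cable of $K$ in $V$. Twisting this cable gives an $r$-strand cable of $K_n$, whose braid index is at most $r\,b(K_n)$. Applying Theorems \ref{thm:mfw} and \ref{thm:width} to the cable shows that $\kappa$ may be replaced by $\kappa_r/r$ in the lower bound above. The full conjecture would therefore follow from $\sup_r\kappa_r/r=\eta$.
\end{remark}

\end{document}
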